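\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Ak}{{\mathcal A}}
\newcommand{\Ek}{{\mathcal E}}
\newcommand{\Ik}{{\mathcal I}}
\newcommand{\Leb}{{\rm Leb}}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}

\begin{document}

\title[Multiple ergodic averages for doubling and tripling]{Pressure and dimension of multiple ergodic averages for the doubling and tripling maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the pressure of the sums $\sum_{k<n}\Phi(p^kx,q^kx)$, where $p$ and $q$ are multiplicatively independent, for all positive definite H\"older functions $\Phi$, and for general $\Phi$ below a sharp threshold. We also find the Hausdorff dimension of the level sets of the averages near their mean. The results apply to $\frac1n\sum e^{2\pi i(a2^k+b3^k)x}$. For these averages Fan expected the pressure to be differentiable. We prove that it is not.
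\end{abstract}

\maketitle

\section{Introduction}

Let $q\ge2$ be an integer. The Birkhoff averages of a H\"older function under the map $x\mapsto qx$ of the circle $\T=\R/\Z$ are governed by the pressure. This function is real-analytic, and its Legendre transform gives both the large deviations of the averages and the dimensions of their level sets. Much less is understood when two different maps act on the same point. The simplest example is
\begin{equation}\label{eq-An}
A_n(x)=\frac1n\sum_{k=1}^n e^{2\pi i(a2^k+b3^k)x},
\end{equation}
where $a,b$ are fixed nonzero integers. The binary and ternary digits of $x$ determine each other, and the summands do not form a stationary sequence.

The study of \eqref{eq-An} was posed as a problem by Fan \cite[\S6.7]{Fan}, who noted that no rigorous result on its multifractal analysis was known. He introduced the pressure
\begin{equation}\label{eq-Pst}
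P(s,t)=\lim_{n\to\infty}\frac1n\log\int_0^1 e^{n(s\,{\rm Re}\,A_n(x)+t\,{\rm Im}\,A_n(x))}\,dx,
\end{equation}
asked for a proof that the limit exists, and expected $P$ to be differentiable. He also suggested that the common periodic points of the two maps should play a role.

\medskip

Multiple averages along powers of a single map are better understood, see \cite{FLM,KPS,PSSS,FSW}. Those papers split the digits of one expansion into independent families, and there is no such splitting for \eqref{eq-An}. For lacunary sums $\sum\cos(2\pi n_kx)$, large deviation principles were proved in \cite{AGKPR} when $n_k=q^k$ and when $n_{k+1}/n_k\to\infty$. Moderate deviations for general lacunary sequences are treated in \cite{AFHM}, and cumulants for recurrent sequences in \cite{AKP}. Finally, the theorem of Shmerkin \cite{Sh} and Wu \cite{Wu} bounds from above the dimension of the intersection of a $\times2$-invariant and a $\times3$-invariant closed set. Here we need two-sided estimates, for a condition that couples the two expansions.

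\medskip

We show that $P(s,t)$ exists on a closed disc $s^2+t^2\le r_c^2$ and on the whole axis $t=0$, and we give a formula for it. It is analytic inside the disc, but it has corners at $(\pm r_c,0)$. Thus the question of differentiability has a negative answer, for all nonzero $a,b$. The corners are caused by common periodic points. We also obtain the large deviations of ${\rm Re}\,A_n$ at all levels in $(-1,1)$, and the Hausdorff dimension of $\{x:A_n(x)\to\alpha\}$ for all small $\alpha\in\mathbb C$. We do not prove that \eqref{eq-Pst} exists at the remaining points $(s,t)$, and we do not determine the dimension for all $\alpha$.

The proof reduces to an estimate for Riesz products in two bases. As in \cite{PS,NPS}, we prove an estimate for most slopes and then use the equidistribution of an irrational rotation. The estimate depends on $\ell^1$ norms of Fourier coefficients, which Yu \cite{Yu} used to study projections of missing digit measures. A correlation inequality of Messager, Miracle-Sol\'e and Pfister \cite{MMP} controls these norms without loss, and this is why the threshold is exact. The upper bound for the dimension uses cancellation between multiplicative scales at every point of the set, a technique of \cite{McM,KPS,PSSS}.

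Section 2 states the results and Section 3 collects preliminary facts. Section 4 contains the estimate for Riesz products. The pressure and the large deviations are treated in Section 5, and the lower and upper bounds for the dimension in Sections 6 and 7. Section 8 gives numerical bounds for $r_c$ and comments on the remaining parameters.

\section{Statement of results}

Fix integers $2\le p<q$ such that
$$\theta:=\frac{\log p}{\log q}\notin\mathbb Q.$$
Let $T(x,y)=(px,qy)$ on $\T^2$, and write $S_n\Phi=\sum_{k=0}^{n-1}\Phi\circ T^k$. We are interested in the restriction $S_n\Phi(x,x)$ to the diagonal.

\medskip

\noindent{\bf Notation.} Let $\Ak$ be the space of real H\"older functions on $\T^2$ with absolutely convergent Fourier series. For $\Phi\in\Ak$ put
$$
\Phi^\sharp(z)=\sum_{\om\in\Z^2}|\widehat\Phi(\om)|\,e^{2\pi i\om\cdot z},\qquad
\|\Phi\|=\sum_{\om\ne0}|\widehat\Phi(\om)|.
$$
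We call $\Phi$ {\em positive definite} if $\Phi=\Phi^\sharp$. In that case $\max\Phi=\Phi(0,0)$. Integrals are taken with respect to Lebesgue measure unless indicated otherwise.

\medskip

For a real continuous function $\Phi$ on $\T^2$ let
$$H_n^\Phi(x)=\int_0^1e^{S_n\Phi(x,y)}\,dy,$$
$$
\Lam(\Phi)=\lim_{n\to\infty}\frac1n\log\int H_n^\Phi,\qquad
\Lam_0(\Phi)=\lim_{n\to\infty}\frac1n\log H_n^\Phi(0).
$$
These are classical quantities: $\Lam(\Phi)+\log pq$ is the topological pressure of $\Phi$ for $T$, and $\Lam_0(\Phi)+\log q$ is that of $\Phi(0,\cdot)$ for $y\mapsto qy$. Define
$$
\Lam_*(\Phi)=\theta\,\Phi(0,0)+(1-\theta)\Lam_0(\Phi)-\log p,
$$
and, when the limit exists,
$$
P(\Phi)=\lim_{n\to\infty}\frac1n\log\int_0^1e^{S_n\Phi(x,x)}\,dx.
$$

\begin{theorem}\label{th-press}
Let $\Phi\in\Ak$.

{\bf (i)} If $\Phi$ is positive definite, then $P(\Phi)$ exists and
$$P(\Phi)=\max\{\Lam(\Phi),\Lam_*(\Phi)\}.$$

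{\bf (ii)} If $\Lam_*(\Phi^\sharp)<\Lam(\Phi^\sharp)$, then $P(\Phi)$ exists and equals $\Lam(\Phi)$.
\end{theorem}

The term $\Lam$ is the value one would get if the two expansions of $x$ were independent. The term $\Lam_*$ is the contribution of the single interval $[0,p^{-n}]$.

\begin{theorem}\label{th-trans}
Let $\Phi\in\Ak$ be positive definite and not a function of one variable only. Put $\lam(s)=\Lam(s\Phi)$ and $\lam_*(s)=\Lam_*(s\Phi)$.

{\bf (i)} There is $s_c\in(0,\infty)$ such that $\lam_*<\lam$ on $[0,s_c)$ and $\lam_*>\lam$ on $(s_c,\infty)$. Moreover, $\lam'(s_c)<\lam_*'(s_c)$. Thus $s\mapsto P(s\Phi)$ is analytic on $(0,\infty)\setminus\{s_c\}$ and is not differentiable at $s_c$.

{\bf (ii)} For $\int\Phi<\alpha<\Phi(0,0)$,
$$
\lim_{n\to\infty}\frac1n\log\Leb\{x:\ S_n\Phi(x,x)\ge\alpha n\}=-\Ik(\alpha),
$$
where $\Ik(\alpha)=\sup_{s\ge0}\,(s\alpha-P(s\Phi))$. The function $\Ik$ is affine on the interval $[\lam'(s_c),\lam_*'(s_c)]$.
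\end{theorem}

For the dimension, let $\Phi=(\Phi_1,\ldots,\Phi_d)$ have components in $\Ak$, and let
$$
E(\alpha)=\Bigl\{x\in\T:\ \lim_{n\to\infty}\frac1nS_n\Phi(x,x)=\alpha\Bigr\},\qquad\alpha\in\R^d.
$$
The relevant pressure is now a different one. For $\xi\in\R^d$ and $\beta>0$, write $H_n^\xi=H_n^{\xi\cdot\Phi}$ and
$$
L(\xi,\beta)=\lim_{n\to\infty}\frac1n\log\int(H_n^\xi)^\beta,\qquad \Pi(\xi)=\theta^{-1}L(\xi,\theta).
$$

\begin{theorem}\label{th-dim}
The function $\Pi$ is convex and differentiable. If $\|\xi\cdot\Phi\|<\frac13\log q$ and $\alpha=\nabla\Pi(\xi)$, then
\begin{equation}\label{eq-dim}
\dim_HE(\alpha)=1+\frac{\Pi(\xi)-\xi\cdot\alpha}{\log q}.
\end{equation}
If the sums $S_n(\xi\cdot\Phi)-n\int\xi\cdot\Phi$ are unbounded for every $\xi\ne0$, then these values of $\alpha$ cover a neighborhood of $\int\Phi$.
\end{theorem}

Up to normalization, $\Pi$ is the weighted pressure of \cite{BM,BF}, which describes the level sets of $\frac1nS_n\Phi$ in the whole torus. The content of \eqref{eq-dim} is that passing to the diagonal lowers their dimension by exactly one.

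\begin{corollary}\label{cor-23}
For all nonzero integers $a,b$ there is $r_c\in(0,\infty)$ such that the following hold for \eqref{eq-An} and \eqref{eq-Pst}.

{\bf (i)} $P(s,t)$ exists for $s^2+t^2\le r_c^2$, and is analytic in the open disc.

{\bf (ii)} $P(s,0)$ exists for all $s\in\R$, and is not differentiable at $s=\pm r_c$.

{\bf (iii)} For $0<\alpha<1$ and either sign,
$$\lim_{n\to\infty}\frac1n\log\Leb\{\pm{\rm Re}\,A_n\ge\alpha\}=-\sup_{s\ge0}\,(s\alpha-P(s,0)).$$

{\bf (iv)} For all $\alpha\in\mathbb C$ near $0$, the dimension of $\{x:A_n(x)\to\alpha\}$ is given by \eqref{eq-dim}.
\end{corollary}

\begin{proof}[Proof (assuming Theorems \ref{th-press}--\ref{th-dim})]
Let $p=2$, $q=3$ and
$$\Psi_{s,t}(x,y)=s\cos2\pi(ax+by)+t\sin2\pi(ax+by).$$
Let $r_c$ be the critical value in Theorem \ref{th-trans} for $\Psi_{1,0}$. Since $\Psi_{s,t}^\sharp=\sqrt{s^2+t^2}\,\Psi_{1,0}$, Theorem \ref{th-press}(ii) gives $P(s,t)=\Lam(\Psi_{s,t})$ in the open disc. The functions under the limit in \eqref{eq-Pst} are uniformly Lipschitz, so the convergence extends to the closed disc.

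Let $2^v$ be the largest power of $2$ dividing $b$. Translation of $x$ by $2^{-v-1}$ changes the sign of every term of \eqref{eq-An} with $k>v$. This symmetry and Theorem \ref{th-trans} give (ii) and (iii). Finally, $\int\Psi_{s,t}=0$ and $\int(S_n\Psi_{s,t})^2=n(s^2+t^2)/2$, so Theorem \ref{th-dim} gives (iv).
\end{proof}

\section{Preliminaries}

We write $u\asymp v$ if $u/v$ lies between two positive constants. We identify $\T$ with $\{0,\ldots,p-1\}^{\mathbb N}$ through the base $p$ expansion, which does not affect Hausdorff dimensions. Measures are constructed on the symbolic space. We denote by $I_n(x)$ the cylinder, or $p$-adic interval, of level $n$ containing $x$. We also put
$$n'=\lfloor\theta n\rfloor,\qquad\mbox{so that}\quad q^{n'}\le p^n<q^{n'+1}.$$

We use the following standard facts about H\"older potentials, see \cite{PP}. The functions $\Lam$ and $\Lam_0$ are convex and analytic on finite-dimensional spaces of potentials. The derivative of $\Lam$ is the integral against the equilibrium state, which has full support. Moreover, $\Lam(\Psi)\ge\int\Psi$, with equality only if the sums $S_n\Psi-n\int\Psi$ are bounded.

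\subsection{Weights}
For $\Psi\in\Ak$, H\"older continuity gives
\begin{equation}\label{eq-dist}
S_n\Psi(x,y)=S_n\Psi(\tilde x,\tilde y)+O(1)\quad\mbox{if}\ \ |x-\tilde x|\le p^{-n},\ |y-\tilde y|\le q^{-n}.
\end{equation}
Call a sequence $K=(K_n)_{n\ge0}$ of positive continuous functions on $\T$ {\em regular} if $K_0=1$ and
\begin{equation}\label{eq-reg}
K_{n+m}(x)\asymp K_n(x)K_m(p^nx),\qquad K_n(x)\asymp K_n(\tilde x)\ \mbox{ if }|x-\tilde x|\le p^{-n}.
\end{equation}
Splitting the $y$-integral into intervals of length $q^{-n}$ and using \eqref{eq-dist} shows that $(H_n^\Psi)$ is regular. Hence so are its powers. In the same way, \eqref{eq-reg} gives $\int K_{n+m}\asymp\int K_n\int K_m$. Therefore $\int K_n\asymp e^{cn}$ for some $c$. In particular, the limit $L(\xi,\beta)$ exists, and
\begin{equation}\label{eq-L}
\log\int(H_n^\xi)^\beta=nL(\xi,\beta)+O(1),
\end{equation}
uniformly for $(\xi,\beta)$ in compact sets.

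To a regular sequence $K$ and a function $\Psi\in\Ak$ we associate
\begin{equation}\label{def-V}
f_n=\frac{K_n}{\int K_n},\qquad g_n(x,y)=\frac{e^{S_n\Psi(x,y)}}{H_n^\Psi(x)},\qquad V_n(x)=f_n(x)\,g_{n'}(x,x).
\end{equation}
The weight $V_n$ varies by a bounded factor on each interval of level $n$.

\begin{lemma}\label{lem-diag}
If $K_n=H_n^\Psi$, then for every interval $I$ of level $n$,
$$\int_Ie^{S_n\Psi(x,x)}\,dx\asymp e^{n\Lam(\Psi)}\int_IV_n.$$
Moreover, $p^{-n}V_n(0)\asymp e^{n(\Lam_*(\Psi)-\Lam(\Psi))}$.
\end{lemma}

\begin{proof}
Let $n\ge1$, $x_0\in I$ and $k=n'+1\le n$. By \eqref{eq-dist}, for $x\in I$,
$$S_n\Psi(x,x)=S_{n'}\Psi(x_0,x_0)+S_{n-k}\Psi(p^kx_0,q^kx)+O(1).$$
As $x$ runs over $I$, the point $q^kx$ goes around the circle between $1$ and $q$ times. So the integral is comparable to
$$
|I|\,e^{S_{n'}\Psi(x_0,x_0)}H^\Psi_{n-k}(p^kx_0)\asymp|I|\,H_n^\Psi(x_0)\,g_{n'}(x_0,x_0).
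$$
Both claims now follow from $\int H_n^\Psi\asymp e^{n\Lam(\Psi)}$ and $H_n^\Psi(0)\asymp e^{n\Lam_0(\Psi)}$.
\end{proof}

\subsection{Fourier coefficients}
Let $\widehat g_n(x,\om)$ denote the Fourier coefficients of $g_n(x,\cdot)$. Put
$$
\Delta_n=\sum_{|\om|\le p^n}|\widehat f_n(\om)|,\qquad
\Gamma_n=\sum_{|\om|\le q^n}\sup_x|\widehat g_n(x,\om)|,
$$
$$
\sigma(K,\Psi)=\limsup_{n\to\infty}\frac1n\bigl(\log_p\Delta_n+\log_q\Gamma_n\bigr).
$$
The next lemma is the inequality of \cite{MMP}. We include its short proof, which uses Ginibre's duplicated variables \cite{Gin}.

\begin{lemma}\label{lem-MMP}
Let $U(z)=\sum_jJ_j\cos(2\pi\om_j\cdot z+\psi_j)$ on a torus, where $J_j\ge0$ and $\sum_jJ_j<\infty$. Let $U_0$ be the same sum with all the phases $\psi_j$ replaced by $0$. Then for every frequency $\om$,
$$
\frac{\bigl|\int e^{2\pi i\om\cdot z}e^{U(z)}dz\bigr|}{\int e^{U}}\le\frac{\int\cos(2\pi\om\cdot z)\,e^{U_0(z)}dz}{\int e^{U_0}}.
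$$
\end{lemma}

\begin{proof}
It suffices to show that, for every $\psi\in\R$,
$$
\iint\bigl[\cos(2\pi\om\cdot z)-\cos(2\pi\om\cdot\tilde z+\psi)\bigr]e^{U_0(z)+U(\tilde z)}\,dz\,d\tilde z\ge0.
$$
The map $(v,w)\mapsto(z,\tilde z)=(v-w,v+w)$ is a surjective endomorphism, so it preserves Haar measure. With $c_j(v)=\cos(2\pi\om_j\cdot v+\psi_j/2)$ and $h(v)=\sin(2\pi\om\cdot v+\psi/2)$, the integral becomes
$$2\iint h(v)h(w)\exp\Bigl(2\sum_jJ_jc_j(v)c_j(w)\Bigr)\,dv\,dw.$$
Expanding the exponential gives a sum of squares with nonnegative coefficients.
\end{proof}

\begin{lemma}\label{lem-sigma}
Let $\Psi,\Psi_1\in\Ak$ and $\beta>0$.

{\bf (i)} If $K_n=H_n^\Psi$, then $(\sigma(K,\Psi)-1)\log p\le\Lam_*(\Psi^\sharp)-\Lam(\Psi^\sharp)$.

{\bf (ii)} If $K_n=(H_n^{\Psi_1})^\beta$, then
$\displaystyle\sigma(K,\Psi)\le\frac12+\frac{\beta\|\Psi_1\|}{2\log p}+\frac{\|\Psi\|}{\log q}$.
\end{lemma}

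\begin{proof}
Write $\Psi(z)=\sum_\om|\widehat\Psi(\om)|\cos(2\pi\om\cdot z+\arg\widehat\Psi(\om))$. For fixed $x$, apply Lemma \ref{lem-MMP} on $\T$ with $U=S_n\Psi(x,\cdot)$ and $U_0=S_n\Psi^\sharp(0,\cdot)$. It bounds $|\widehat g_n(x,\om)|$ by the corresponding coefficient of $e^{U_0}/\int e^{U_0}$, which does not depend on $x$. These coefficients add up to the value of that function at $0$. Hence
\begin{equation}\label{eq-Gam}
\Gamma_n\le\frac{e^{n\Psi^\sharp(0,0)}}{H_n^{\Psi^\sharp}(0)}\le e^{n\|\Psi\|}.
\end{equation}
The last step uses $H_n^{\Psi^\sharp}(0)\ge e^{n|\widehat\Psi(0)|}$, which follows from Jensen's inequality.

In case (i), apply Lemma \ref{lem-MMP} on $\T^2$ with $U=S_n\Psi$ and the frequencies $(\om,0)$. This gives $\Delta_n\le H_n^{\Psi^\sharp}(0)/\int H_n^{\Psi^\sharp}$. Therefore
$$
\sigma(K,\Psi)\log p\le\Lam_0(\Psi^\sharp)-\Lam(\Psi^\sharp)+\theta\bigl(\Psi^\sharp(0,0)-\Lam_0(\Psi^\sharp)\bigr),
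$$
which is the claim.

In case (ii), Jensen's inequality gives $\int K_n\ge e^{\beta n\int\Psi_1}$, so $f_n\le e^{\beta n\|\Psi_1\|}$. By Cauchy--Schwarz and Parseval, $\Delta_n^2\le3p^n\int f_n^2\le3p^ne^{\beta n\|\Psi_1\|}$. Combine this with \eqref{eq-Gam}.
\end{proof}

\subsection{Measures}
Let $(V_n)$ be any sequence of positive continuous functions on $\T$. The {\em defect} of a probability measure $\nu$ with respect to $(V_n)$ is
$$
\limsup_{n\to\infty}\frac{e_n(\nu)}n,\qquad\mbox{where}\quad e_n(\nu)=\sup_x\Bigl|\log\frac{\nu(I_n(x))}{p^{-n}V_n(x)}\Bigr|.
$$
We call $\nu$ a {\em weak Gibbs measure} for $(V_n)$ if its defect is zero.

\begin{lemma}\label{lem-glue}
If there are measures with arbitrarily small defect, then there is a weak Gibbs measure.
\end{lemma}

\begin{proof}
Choose measures $\nu_j$ and positive integers $n_j$ such that $n_{j+1}\ge2n_j$ and $e_n(\nu_j)\le n/j$ for $n\ge n_j$. Let $\nu$ agree with $\nu_1$ up to level $n_1$. For $n_j\le n\le n_{j+1}$ put
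$$\nu(I_n(x))=\nu(I_{n_j}(x))\,\frac{\nu_j(I_n(x))}{\nu_j(I_{n_j}(x))}.$$
For such $n$ we have $e_n(\nu)\le e_{n_j}(\nu)+2n/j$. By induction,
$$e_n(\nu)\le n_1+\sum_{i<j}\frac{2n_{i+1}}i+\frac{2n}j.$$
This is $o(n)$, because $n_{i+1}\le2^{i+1-j}n$.
\end{proof}

Dimensions will be obtained from Billingsley's lemma.

\begin{lemma}[see {\cite[Chapter 1]{BP}}]\label{lem-Bill}
Let $E$ be a Borel set, let $\nu$ be a probability measure, and put $\underline d(x)=\liminf_n\bigl(-\frac1n\log_p\nu(I_n(x))\bigr)$.

{\bf (i)} If $\nu(E)>0$ and $\underline d\ge\delta$ holds $\nu$-a.e.\ on $E$, then $\dim_HE\ge\delta$.

{\bf (ii)} If $\underline d\le\delta$ everywhere on $E$, then $\dim_HE\le\delta$.
\end{lemma}

\section{Riesz products in two bases}

All three theorems rest on the following statement. We write $u_+=\max\{u,0\}$.

\begin{proposition}\label{prop-main}
Let $K$ be regular, let $\Psi\in\Ak$, and define $V_n$ by \eqref{def-V}.

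{\bf (i)} We have $\limsup_n\frac1n\log_p\int V_n\le(\sigma(K,\Psi)-1)_+$.

{\bf (ii)} If $\sigma(K,\Psi)<1$, then $(V_n)$ has a weak Gibbs measure.
\end{proposition}

We first prove a version for products of trigonometric polynomials.

\begin{lemma}\label{lem-Riesz}
Let $f$ be a strictly positive trigonometric polynomial of degree at most $p/4$ with integral $1$. Let $g$ be a strictly positive H\"older function on $\T^2$ such that each $g(x,\cdot)$ is a trigonometric polynomial of degree at most $q/4$ with integral $1$. Put $\gamma(\om)=\sup_x|\widehat g(x,\om)|$ and
$$
\Delta=\sum_\om|\widehat f(\om)|,\qquad\Gamma=\sum_\om\gamma(\om),\qquad\sigma=\log_p\Delta+\log_q\Gamma,
$$
$$
W_n(x)=\prod_{0\le j<n}f(p^jx)\prod_{0\le j<\theta n}g(p^jx,q^jx).
$$
Then $\limsup_n\frac1n\log_p\int W_n\le(\sigma-1)_+$. If $\sigma\le1$, then $(W_n)$ has a weak Gibbs measure.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $p,q,f,g$. Since $\log f$ and $\log g$ are H\"older, $W_n$ varies by a bounded factor on intervals of level $n$, and $W_{n+1}\asymp W_n$. Fix $m\ge4$ and let $r=\lfloor\sqrt m\rfloor$.

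\smallskip

\noindent{\em Step 1: one block of scales.} Let $n$ be so large that $\theta(n+m)\le n$. Let $I$ be an interval of level $n$ with center $x_0$. Put $k=\lceil\theta(n+r)\rceil$ and
$$
u_n=\frac{q^k}{p^{n+r}}\in[1,q),\qquad
R(x)=\prod_{n+r\le j<n+m}f(p^jx)\prod_{k\le j<\theta(n+m)}g(p^jx_0,q^jx).
$$
Then
\begin{equation}\label{eq-block}
W_{n+m}(x)=e^{O(r)}\,W_n(x_0)R(x)\qquad\mbox{for }x\in I.
\end{equation}
Indeed, we have dropped at most $2r$ factors. We have also replaced $p^jx$ by $p^jx_0$ for some indices $j<n$, which costs a bounded factor in total.

Expand each factor of $R$ in its Fourier series. The resulting terms have frequencies $p^{n+r}(A+u_nB)$, where
$$
A=\sum_{0\le i<m}a_ip^i,\qquad B=\sum_{0\le i<\theta m}b_iq^i,\qquad|a_i|\le p/4,\quad|b_i|\le q/4.
$$
Here the digit strings have been padded with zeros. Since $\widehat f(0)=\gamma(0)=1$, the coefficient of such a term has modulus at most
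$$w=\prod_i|\widehat f(a_i)|\prod_i\gamma(b_i),$$
and the term with all digits zero equals $1$.

Let $\psi_1(v)=(1-|v|)_+$ and $\psi_2(v)=2\psi_1(2v)$. Both functions have integral $1$ and satisfy $|\widehat\psi_l(\eta)|\le C_0/(1+\eta^2)$. Hence, for $l=1,2$,
$$
\Bigl|\int_\R\psi_l(v)R(x_0+p^{-n}v)\,dv-1\Bigr|\le\Ek(u_n),\qquad
\Ek(u):=C_0{\sum}'\frac{w}{1+p^{2r}(A+uB)^2}.
$$
The sum $\sum'$ is over all digit strings other than the zero one. The continuous function $\Ek$ depends on $m$, but not on $n$ or $I$. Since $R>0$ and $\frac12\psi_2\le{\bf1}_{[-1/2,1/2]}\le2\psi_1$, it follows from \eqref{eq-block} that
\begin{equation}\label{eq-ratio}
e^{-Cr}\bigl(1-\Ek(u_n)\bigr)\le\frac{\int_IW_{n+m}}{\int_IW_n}\le e^{Cr}\bigl(1+\Ek(u_n)\bigr).
\end{equation}

\noindent{\em Step 2: averaging over the slope.} Put $X=\max\{|A|,|B|\}$. If $a_i$ is the highest nonzero digit of $A$, then
$$|A|\ge p^i-\frac p4\cdot\frac{p^i}{p-1}\ge\frac{p^i}2,$$
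and similarly for $B$. Thus $1\le X\le qp^m$ in the sum $\sum'$, and for $Y\ge1$,
\begin{equation}\label{eq-count}
\sum_{X\le Y}w\le\Delta^{1+\log_p2Y}\,\Gamma^{1+\log_q2Y}\le CY^\sigma.
\end{equation}
Next,
$$\int_1^q\frac{du}{1+p^{2r}(A+uB)^2}\le\frac C{p^rX}.$$
If $|A|\le2q|B|$, this follows by integrating over all of $\R$. Otherwise $|A+uB|\ge X/2$ on $[1,q]$, and the bound is immediate. Summing over dyadic ranges of $X$ and using \eqref{eq-count}, we get
$$\int_1^q\Ek(u)\,du\le Cm\,p^{-r}p^{m(\sigma-1)_+}.$$
Now $\log_qu_n$ is the fractional part of $-\theta(n+r)$. As $\theta$ is irrational, these numbers are equidistributed when $n$ runs over the multiples of $m$. Therefore
\begin{equation}\label{eq-mean}
\lim_{N\to\infty}\frac1N\sum_{i<N}\Ek(u_{im})=\int_1^q\Ek(u)\frac{du}{u\log q}\le Cm\,p^{-r}p^{m(\sigma-1)_+}.
\end{equation}

\noindent{\em Step 3: the upper bound.} By \eqref{eq-ratio}, $\int W_{n+m}\le e^{Cr}(1+\Ek(u_n))\int W_n$ for large $n$. Iterate this along the multiples of $m$. By \eqref{eq-mean} and the concavity of the logarithm,
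$$\limsup_{n\to\infty}\frac1n\log_p\int W_n\le(\sigma-1)_++\frac C{\sqrt m}.$$
Letting $m\to\infty$ proves the first claim.

\smallskip

\noindent{\em Step 4: the measure.} Suppose that $\sigma\le1$. Let $\delta_n$ be the maximum of $|\log(\int_IW_{n+m}/\int_IW_n)|$ over the intervals $I$ of level $n$. We always have $\delta_n\le Cm$. By \eqref{eq-ratio}, $\delta_n\le Cr$ when $n$ is large and $\Ek(u_n)\le1/2$. So $\delta_n\le Cr+Cm\,\Ek(u_n)$ for large $n$, and \eqref{eq-mean} gives
$$\limsup_{N\to\infty}\frac1N\sum_{i<N}\delta_{im}\le Cr+Cm^2p^{-r}\le C\sqrt m.$$
Define a probability measure $\nu$ by
$$\nu(J)=\nu(I)\,\frac{\int_JW_{(i+1)m}}{\int_IW_{(i+1)m}}$$
for intervals $J\subset I$ of levels $(i+1)m$ and $im$. By induction, every interval $J$ of level $Nm$ satisfies
$$\Bigl|\log\frac{\nu(J)}{\int_JW_{Nm}}\Bigr|\le\sum_{i<N}\delta_{im}.$$
For $Nm\le n<(N+1)m$ we have $I_{(N+1)m}(x)\subset I_n(x)\subset I_{Nm}(x)$. Hence the defect of $\nu$ is at most $C/\sqrt m$. Since $m$ is arbitrary, Lemma \ref{lem-glue} completes the proof.
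\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-main}]
Fix a nonnegative Schwartz function $\varphi$ on $\R$ with integral $1$ whose Fourier transform is supported in $[-\frac14,\frac14]$. For $\ell\ge1$ put
$$
f(x)=\int_\R f_\ell(x+p^{-\ell}v)\varphi(v)\,dv,\qquad
g(x,y)=\int_\R g_\ell(x,y+q^{-\ell}v)\varphi(v)\,dv.
$$
These functions satisfy the hypotheses of Lemma \ref{lem-Riesz} for the bases $p^\ell,q^\ell$, which have the same $\theta$. Smoothing does not increase the moduli of Fourier coefficients. So the exponent $\sigma$ in that lemma is at most
$$\sigma_\ell:=\frac1\ell\bigl(\log_p\Delta_\ell+\log_q\Gamma_\ell\bigr).$$

We claim that $f\asymp f_\ell$ and $g\asymp g_\ell$, with constants independent of $\ell$. Given $v$, let $j=\min\{\ell,\lceil\log_p(1+|v|)\rceil\}$. By \eqref{eq-reg}, we have $\log K_\ell=\log K_{\ell-j}+O(j+1)$ and $K_{\ell-j}(x+p^{-\ell}v)\asymp K_{\ell-j}(x)$. Hence
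$$\Bigl|\log\frac{f_\ell(x+p^{-\ell}v)}{f_\ell(x)}\Bigr|\le C\log(2+|v|).$$
The same bound for $g_\ell(x,y+q^{-\ell}v)/g_\ell(x,y)$ follows from \eqref{eq-dist}. Since $\varphi$ decays rapidly, the claim follows.

Let $W_N$ be the product built from $f$ and $g$ in the bases $p^\ell,q^\ell$. By \eqref{eq-reg},
$$f_{n+m}(x)\asymp f_n(x)f_m(p^nx),\qquad g_{n+m}\asymp g_n\cdot(g_m\circ T^n).$$
Cutting time into blocks of length $\ell$, we obtain
$$\sup_x\bigl|\log V_n(x)-\log W_{\lfloor n/\ell\rfloor}(x)\bigr|\le\frac{Cn}\ell+C_\ell,$$
where $C$ does not depend on $\ell$. By Lemma \ref{lem-Riesz}, the upper limit in (i) is at most $(\sigma_\ell-1)_++C/\ell$. Letting $\ell\to\infty$ proves (i).

If $\sigma(K,\Psi)<1$, then $\sigma_\ell<1$ for large $\ell$. The weak Gibbs measure of $(W_N)$ then has defect at most $C/\ell$ with respect to $(V_n)$. Now (ii) follows from Lemma \ref{lem-glue}.
\end{proof}

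\section{The pressure and large deviations}

\begin{proof}[Proof of Theorem \ref{th-press}]
Take $\Psi=\Phi$ and $K_n=H_n^\Phi$. By Lemma \ref{lem-diag},
$$Z_n:=\int_0^1e^{S_n\Phi(x,x)}\,dx\asymp e^{n\Lam(\Phi)}\int V_n.$$

Under the hypothesis of (ii), Lemma \ref{lem-sigma}(i) gives $\sigma(K,\Phi)<1$. So $(V_n)$ has a weak Gibbs measure. Its total mass is $1$, whence $\int V_n=e^{o(n)}$. This proves (ii).

Now let $\Phi=\Phi^\sharp$. By Proposition \ref{prop-main}(i) and Lemma \ref{lem-sigma}(i),
$$\limsup_{n\to\infty}\frac1n\log Z_n\le\Lam(\Phi)+\bigl(\Lam_*(\Phi)-\Lam(\Phi)\bigr)_+.$$
For the lower bound, note that $e^{S_n\Phi}$ has nonnegative summable Fourier coefficients. The integral $Z_n$ is the sum of those at the frequencies $(\om,-\om)$. Keeping only $\om=0$ gives $Z_n\ge\int H_n^\Phi\asymp e^{n\Lam(\Phi)}$. On the other hand, by Lemma \ref{lem-diag}, the contribution of $[0,p^{-n}]$ to $Z_n$ is comparable to $e^{n\Lam_*(\Phi)}$. This proves (i).
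\end{proof}

\begin{proof}[Proof of Theorem \ref{th-trans}(i)]
Let $s\ge0$, let $\lam_0(s)=\Lam_0(s\Phi)$, and define $g_n$ using $\Psi=s\Phi$. The Fourier coefficients of $S_n\Phi$ are nonnegative, and $|\widehat g_n(x,\om)|\le\widehat g_n(0,\om)$ by Lemma \ref{lem-MMP}. Therefore
$$
\frac d{ds}\log H_n^{s\Phi}(x)=\int S_n\Phi(x,y)\,g_n(x,y)\,dy\le\frac d{ds}\log H_n^{s\Phi}(0).
$$
So $\int H_n^{s\Phi}/H_n^{s\Phi}(0)$ is nonincreasing in $s$, and hence $\lam_0'\ge\lam'$. Also $\lam'<\Phi(0,0)$, since equilibrium states have full support and $\Phi$ is not constant. It follows that
$$
\lam_*'-\lam'=\theta\bigl(\Phi(0,0)-\lam'\bigr)+(1-\theta)(\lam_0'-\lam')>0\quad\mbox{on }[0,\infty).
$$
As $\lam_*(0)-\lam(0)=-\log p$, it remains to show that $\lam_*>\lam$ for large $s$.

Since $\Phi$ depends on both variables and $p\ne q$, the frequencies of $\Phi$ and $\Phi\circ T$ span $\R^2$. At a point where $\Phi=\Phi\circ T=\Phi(0,0)$, all the corresponding characters equal $1$. So the set $F$ of such points is finite. Let $\mu_s$ be the equilibrium state of $s\Phi$, with entropy $h(\mu_s)$. By the variational principle,
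$$\lam(s)+\log pq=h(\mu_s)+s\int\Phi\,d\mu_s\ge s\Phi(0,0).$$
Thus $\int\Phi\,d\mu_s\to\Phi(0,0)$ as $s\to\infty$, and every limit point of $\mu_s$ is supported on $F$. Upper semicontinuity of entropy gives $h(\mu_s)\to0$. Hence
$$\lam(s)\le s\Phi(0,0)-\log pq+o(1).$$
On the other hand, $\lam_0(s)\ge s\Phi(0,0)-\log q$, and so $\lam_*(s)\ge s\Phi(0,0)-\log q$. Therefore $\lam_*-\lam\ge\log p-o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-trans}(ii)]
Write $Y_n(x)=S_n\Phi(x,x)$. The upper bound is Chebyshev's inequality, and the corner at $s_c$ makes $\Ik$ affine on the stated interval.

For the lower bound we use exponential tilting. Let $J_n$ be intervals such that $\frac1n\log\int_{J_n}e^{sY_n}\to\kappa(s)$ for $s$ near some $s_0>0$, where $\kappa$ is differentiable at $s_0$. By Chebyshev's inequality, $Y_n/n\to\kappa'(s_0)$ in probability under the normalized measures $e^{s_0Y_n}{\bf1}_{J_n}\,dx$. Consequently,
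\begin{equation}\label{eq-tilt}
\liminf_{n\to\infty}\frac1n\log\Leb\{Y_n\ge\alpha n\}\ge\kappa(s_0)-s_0\kappa'(s_0)\qquad\mbox{if }\alpha<\kappa'(s_0).
\end{equation}

Fix $\alpha_1\in(\alpha,\Phi(0,0))$. The convex function $P(s\Phi)$ has slope $\int\Phi$ at $0$, and its slope tends to $\Phi(0,0)$ at infinity. So $\alpha_1$ is a subgradient at some $s_1>0$, and $\Ik(\alpha_1)=s_1\alpha_1-P(s_1\Phi)$. If $s_1\ne s_c$, then \eqref{eq-tilt} with $J_n=\T$ and $s_0=s_1$ gives the lower bound $-\Ik(\alpha_1)$.

If $s_1=s_c$, write $\alpha_1=\rho\lam_*'(s_c)+(1-\rho)\lam'(s_c)$ with $0\le\rho\le1$, and take $J_n=I_{\lfloor\rho n\rfloor}(0)$. For $0<s<s_c$, the weights associated with $\Psi=s\Phi$ and $K_n=H_n^{s\Phi}$ have a weak Gibbs measure $\nu$. By both parts of Lemma \ref{lem-diag},
$$
\int_{J_n}e^{sY_n}=e^{n\lam(s)+o(n)}\,\nu(J_n)=e^{n\kappa(s)+o(n)},\qquad\kappa=\rho\lam_*+(1-\rho)\lam.
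$$
Apply \eqref{eq-tilt} and let $s_0\uparrow s_c$. Then $\kappa(s_0)\to P(s_c\Phi)$ and $\kappa'(s_0)\to\alpha_1$, so we again obtain the lower bound $-\Ik(\alpha_1)$.

Finally, let $\alpha_1\downarrow\alpha$. The function $\Ik$ is finite and convex near $\alpha$, hence continuous there.
\end{proof}

\section{Lower bound for $\dim_HE(\alpha)$ in Theorem \ref{th-dim}}

From now on $\Phi$ takes values in $\R^d$. By H\"older's inequality, $L(\xi,\beta)$ is convex in $\xi$ and in $\beta$ separately. We begin with its differentiability, which belongs to the theory of \cite{BM,BF}.

\begin{lemma}\label{lem-diff}
The function $\Pi$ is differentiable, and $\beta\mapsto L(\xi,\beta)$ is differentiable at $\beta=\theta$.
\end{lemma}

\begin{proof}
Fix $\xi$ and code $T$ by the full shift on $pq$ symbols. The functions
$$\phi_n(x,y)=\xi\cdot S_n\Phi(x,y)+(\theta-1)\log H_n^\xi(x)$$
satisfy $\phi_{n+m}=\phi_n+\phi_m\circ T^n+O(1)$, and their oscillation on cylinders of length $n$ is $O(1)$. By \cite{Bar,Mum}, any such sequence has an ergodic Gibbs measure $\mu$. This means that $\mu(Q)\asymp\mu_n(Q)$ for all cylinders $Q$ of length $n$, where $\mu_n$ is the probability measure with density proportional to $e^{\phi_n}$. This density equals $f_n(x)g_n(x,y)$, with $K_n=(H_n^\xi)^\theta$ and $\Psi=\xi\cdot\Phi$.

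By the theorems of Birkhoff and Kingman, $\frac1nS_n\Phi$ and $\frac1n\log H_n^\xi$ converge $\mu$-a.e.\ to constants $\alpha$ and $\chi$. By \eqref{eq-dist}, they also converge to these constants in $\mu_n$-probability. They are uniformly bounded. Hence, for $\tau\in\R^d$,
$$
\frac{\int(H_n^{\xi+\tau/n})^\theta}{\int(H_n^\xi)^\theta}
=\int f_n(x)\Bigl(\int g_n(x,y)\,e^{\tau\cdot S_n\Phi(x,y)/n}\,dy\Bigr)^\theta dx\ \longrightarrow\ e^{\theta\,\tau\cdot\alpha}.
$$
In view of \eqref{eq-L}, the one-sided derivative of $\Pi$ at $\xi$ along $\tau$ differs from $\tau\cdot\alpha$ by a constant at most, and this constant does not depend on $\tau$. Both quantities are positively homogeneous in $\tau$, so they are equal. Thus the convex function $\Pi$ is differentiable at $\xi$.

Similarly, $\int(H_n^\xi)^{\theta+c/n}/\int(H_n^\xi)^\theta\to e^{c\chi}$ for every $c\in\R$. The same argument shows that $\partial_\beta L(\xi,\theta)=\chi$.
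\end{proof}

Now fix $\xi$ with $\|\xi\cdot\Phi\|<\frac13\log q$, and let $\alpha=\nabla\Pi(\xi)$. Consider the weights \eqref{def-V} with $K_n=(H_n^{\xi_1})^\beta$ and $\Psi=\xi_2\cdot\Phi$. By \eqref{eq-L},
\begin{equation}\label{eq-logV}
\log V_n=\beta\log H_n^{\xi_1}-nL(\xi_1,\beta)+\xi_2\cdot S_{n'}\Phi(x,x)-\log H_{n'}^{\xi_2}+O(1).
\end{equation}
At $(\xi_1,\beta,\xi_2)=(\xi,\theta,\xi)$, the bound in Lemma \ref{lem-sigma}(ii) equals
$$\frac12+\frac{3\|\xi\cdot\Phi\|}{2\log q}<1.$$
So Proposition \ref{prop-main} provides a weak Gibbs measure $\nu$ for this triple, and also one for every nearby triple.

Let $\delta$ be the right-hand side of \eqref{eq-dim}, and put $h_n(x)=\frac1n\log H_n^\xi(x)$. The functions $h_n$ are uniformly bounded. It follows from \eqref{eq-logV} that, for every $x\in E(\alpha)$,
\begin{equation}\label{eq-local}
-\frac1n\log_p\nu(I_n(x))=\delta+\frac{h_{n'}(x)-h_n(x)}{\log q}+o(1).
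\end{equation}
By Lemma \ref{lem-Bill}(i), the bound $\dim_HE(\alpha)\ge\delta$ is a consequence of \eqref{eq-local} and the next lemma.

\begin{lemma}
For $\nu$-a.e.\ $x$, the sequence $h_n(x)$ converges and $x\in E(\alpha)$.
\end{lemma}

\begin{proof}
Let $\widetilde V_n$ and $\tilde\nu$ be the weights and the measure of a nearby triple. The function $\tilde\nu(I_n(x))/\nu(I_n(x))$ has $\nu$-integral $1$. By Markov's inequality and the Borel--Cantelli lemma, it is at most $n^2$ for all large $n$, for $\nu$-a.e.\ $x$. Hence $\log\widetilde V_n\le\log V_n+o(n)$ holds $\nu$-a.e.

We vary one parameter of \eqref{eq-logV} at a time. For fixed $\beta$ near $\theta$ and fixed small $\tau\in\R^d$, we obtain, $\nu$-a.e.,
\begin{align*}
(\beta-\theta)\,h_n&\le L(\xi,\beta)-L(\xi,\theta)+o(1),\\
\log H_n^{\xi+\tau}-\log H_n^\xi&\le n\bigl(\Pi(\xi+\tau)-\Pi(\xi)\bigr)+o(n),\\
\tau\cdot S_n\Phi(x,x)&\le\log H_n^{\xi+\tau}-\log H_n^\xi+o(n).
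\end{align*}
In the last line we used the fact that $n'$ takes every nonnegative integer value.

Let $\beta\to\theta$ along a sequence from each side. By Lemma \ref{lem-diff}, the first inequality gives $h_n\to\partial_\beta L(\xi,\theta)$. Now add the other two inequalities, and let $\tau\to0$ along a sequence on each coordinate half-axis. This gives $\frac1nS_n\Phi(x,x)\to\nabla\Pi(\xi)=\alpha$.
\end{proof}

\section{Upper bound for $\dim_HE(\alpha)$, and the range of $\alpha$}

We keep the same measure $\nu$. At an arbitrary point of $E(\alpha)$ the sequence $h_n$ need not converge. As in \cite{McM,KPS,PSSS}, we average over scales on which the error terms cancel.

Let $n_0=1$ and $n_j=\lceil n_{j-1}/\theta\rceil$. Then $n_j\to\infty$ and $n_j'=n_{j-1}$. By \eqref{eq-local}, for every $x\in E(\alpha)$,
$$
\frac1M\sum_{j=1}^M\frac{-\log_p\nu(I_{n_j}(x))}{n_j}=\delta+\frac{h_{n_0}(x)-h_{n_M}(x)}{M\log q}+o(1).
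$$
The right-hand side tends to $\delta$ as $M\to\infty$. Hence $\underline d(x)\le\delta$ for all $x\in E(\alpha)$, and Lemma \ref{lem-Bill}(ii) gives $\dim_HE(\alpha)\le\delta$. This proves \eqref{eq-dim}.

It remains to prove the last assertion of Theorem \ref{th-dim}. Subtracting a constant, we may assume that $\int\Phi=0$. Jensen's inequality gives $(H_n^\xi)^\theta\ge H_n^{\theta\xi}$. By the hypothesis on the sums,
$$\Pi(\xi)\ge\theta^{-1}\Lam(\theta\,\xi\cdot\Phi)>0=\Pi(0)\qquad\mbox{for }\xi\ne0.$$
Take a closed ball around $0$ on which $\|\xi\cdot\Phi\|<\frac13\log q$. If $\alpha$ is small enough, then $\Pi(\xi)-\xi\cdot\alpha$ is positive on the boundary of the ball and vanishes at its center. So it has an interior minimum, where $\nabla\Pi(\xi)=\alpha$. \qed

\section{Numerics and further remarks}

Consider \eqref{eq-An} with $a=b=1$, so that $\Phi(x,y)=\cos2\pi(x+y)$ and $\theta=\log2/\log3$. The critical radius $r_c$ is the positive zero of
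$$\lam_*(s)-\lam(s)=\theta s+(1-\theta)\lam_0(s)-\lam(s)-\log2.$$
For $s\ge0$, the function $e^{s\cos2\pi x}$ has nonnegative Fourier coefficients, and its mean is $\mathcal B(s)=\sum_{j\ge0}(s/2)^{2j}/(j!)^2$. Keeping only the constant term of each factor bounds $\lam$ and $\lam_0$ from below by $\log\mathcal B(s)$.

For upper bounds we use the supremum norms of the transfer operators. These are the largest averages of $e^{s\cos2\pi x}$ over six and over three equally spaced points, respectively. By positivity of the coefficients, the maximum occurs when one of the points is $0$. Hence
$$
\mathcal B(s)\le e^{\lam(s)}\le\frac{\cosh s+2\cosh(s/2)}3,\qquad
\mathcal B(s)\le e^{\lam_0(s)}\le\frac{e^s+2e^{-s/2}}3.
$$
These inequalities give $\lam_*-\lam<-0.01$ at $s=1.55$ and $\lam_*-\lam>0.007$ at $s=1.8$. Therefore
$$1.55<r_c<1.8.$$

\medskip

The restriction to the axis outside the critical disc has an arithmetic source. Beyond the transition, a small neighborhood of one point can dominate the integral. For positive definite $\Phi$ that point is $0$, but in general it is hard to identify. For instance, let $X$ and $Y$ be closed sets invariant under doubling and tripling respectively, and let
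$$\Phi(x,y)=-{\rm dist}(x,X)-{\rm dist}(y,Y).$$
A single point of $X\cap Y$ forces the lower limit in the definition of $P(s\Phi)$ to be at least $-\log3$, for every $s>0$. The theorems of \cite{Sh,Wu} control the dimension of $X\cap Y$, but do not say whether it is empty. The existence of \eqref{eq-Pst} for $t\ne0$ and $s^2+t^2>r_c^2$ remains open, as does the value of $\dim_HE(\alpha)$ far from the mean.

\end{document}
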